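\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\bD}{\overline{D}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Res}{{\rm Res}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title[Resultants, Wronskians and modular forms]{Resultants, Wronskians and the basic\\ modular forms of genus two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Geer and Kouvidakis obtained the vector-valued Siegel cusp forms $\chi_{6,8}$ and $\chi_{4,0,8}$ from the classes of two divisors on projectivized Hodge bundles. We give a short proof of their result by writing down the forms and reading off their divisors. The resultant of two differentials is $\chi_{10}$ in genus $2$ and $\chi_{4,0,8}$ in genus $3$, while $\chi_{6,8}$ is the resultant times the square of the Wronskian. The contribution of the reducible curves is found in the local ring of the node.
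\end{abstract}

\maketitle

\section{Introduction}

Let $\EE$ be the Hodge bundle on the moduli stack $\bM_g$ of stable curves, let $L=\det(\EE)$, and let $u:\PP(\EE)\to\bM_g$ be the bundle of hyperplanes in $\EE$. Since $u_*\cO(j)=\Sym^j(\EE)$, a modular form with values in $\Sym^j(\EE)\otimes L^k$ is the same thing as a section of $\cO(j)\otimes L^k$ on $\PP(\EE)$. It has a divisor there, which determines it up to a scalar.

In low genus the canonical map of the universal curve singles out a divisor $D$ in $\PP(\EE)$ over $\cM_g$, namely its branch divisor for $g=2$ and its image for $g=3$. The main result of van der Geer and Kouvidakis \cite[Sections 2--4]{GK} concerns the closure $\bD$ over $\bM_g$. With $h=c_1(\cO(1))$, $\lambda=c_1(L)$ and $\delta_i$ the class of the boundary divisor $\Delta_i$, they show that
$$
[\bD]=6\,h+8\,\lambda-\delta_0-\delta_1 \qquad (g=2,\ \text{characteristic not $2$}), \eqno(1)
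$$
$$
[\bD]=4\,h+8\,\lambda-\delta_0-2\,\delta_1 \qquad (g=3,\ \text{any characteristic}), \eqno(2)
$$
and that these divisors define Siegel cusp forms $\chi_{6,8}$ and $\chi_{4,0,8}$ of weights $(6,8)$ and $(4,0,8)$. They also recover the orders $(2,1,0,-1,0,1,2)$ of the coordinates of $\chi_{6,-2}=\chi_{6,8}/\chi_{10}$ along $\Delta_1$. The interest of these forms comes from the work of Cl\'ery, Faber and van der Geer \cite{CFG1,CFG2}, who derive all Siegel modular forms of degree $2$ and $3$ from them by invariant theory. For a recent use of (1) in level two see \cite{CG}.

The obstacle to proving (1) and (2) is that the canonical system has a base point at a separating node. In \cite[Section 18]{GK} it is removed by making a base change of degree $2$, resolving the resulting singularity and twisting by the exceptional curve. A cohomological argument then shows that a certain incomplete linear system on the new fibre is base point free. The classes are calculated from the extended map, and the orders of $\chi_{6,-2}$ from admissible covers. Two other routes to (1) are indicated in \cite{GK}, one through a Hurwitz space and one through the class of Gheorghita's Weierstrass divisor \cite{Gh}.

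Our proof does not extend the canonical map or modify any family, and it uses no intersection theory. We start from two differentials $s_1,s_2$. Their resultant is a modular form by Mumford's isomorphism, and in genus $2$ the square of their Wronskian is a binary sextic in $s_1,s_2$. At a separating node $xy=t$ we may take the two differentials to be $dx$ and $dy$ up to units, and this yields the orders along $\Delta_1$ of both forms. In this way we obtain all the statements above, with (1) and (2) valid in the integral Picard group. The relation $10\,\lambda=\delta_0+2\,\delta_1$ in genus $2$ comes out along the way. Apart from textbook material we use Mumford's isomorphism and standard properties of the Torelli map, both of which are also used in \cite{GK}.

The tools are old. The resultant as the determinant of a Koszul complex goes back to Cayley, see \cite{GKZ}; for Chow forms in families see \cite{KM,Mu,Zh}. Ichikawa \cite{Ic} obtained $\chi_{10}$ and $\chi_9$ from Mumford's isomorphism and the determinant of the multiplication of differentials, and Matone and Volpato \cite{MV} obtained vector-valued forms from minors of such multiplication maps. The Wronskian equation of a curve of genus $2$ is classical, and its reading as a form of weight $(6,-2)$ is the starting point of \cite{CFG1}. Wronskians on reducible curves were studied by Cukierman \cite{Cu}. Gheorghita and Tarasca \cite{GT} calculate classes in the dual projectivized bundle by pushing down a locus of common zeros, as we do here.

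The hyperelliptic part of \cite{GK}, its further examples and the theorems of other authors reproved in its last appendix are not treated. We work over an algebraically closed field and omit pullbacks from the notation.

\section{The resultant of two differentials}

In this section $g\geq 2$ and the characteristic is arbitrary. Let $\cM\subset\bM_g$ be the open substack of curves with at most one node. Its complement has codimension $2$ in a smooth stack, so it suffices to construct sections and to determine their divisors over $\cM$. Let $\pi:\cC\to\cM$ be the universal curve and $\omega$ its relative dualizing sheaf. The total space $\cC$ is smooth. We put $\Delta=\sum_{i\geq 0}\Delta_i$.

For $n\geq 2$ we have $R^1\pi_*\omega^n=0$, and $\EE_n=\pi_*\omega^n$ is locally free of rank $(2n-1)(g-1)$. Mumford's isomorphism \cite[Thm.\ 5.10]{Mu}, which holds over $\ZZ$, reads
$$
\det(\EE_n)\cong L^{6n^2-6n+1}\otimes\cO\big(-\tbinom{n}{2}\Delta\big)\, . \eqno(3)
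$$

On an irreducible curve in $\cM$ the canonical system has no base points. Indeed, in the nodal case it is a complete linear system of degree $2(g-1)$ on the normalization, which has genus $g-1$.

Now let $C=C_1\cup C_2$ be a reducible curve in $\cM$, lying in $\Delta_i$, with node $p$. Let $A$ be its universal deformation ring. The complete local ring of $\cC$ at $p$ is
$$
B=A[[x,y]]/(xy-t)\, ,
$$
where $t\in A$ is an equation of $\Delta_i$, and $\omega$ is generated there by $\theta=dx/x=-dy/y$. Over $t=0$ the family is a union of two smooth families $\cC_1$ and $\cC_2$, given near $p$ by $y=0$ and by $x=0$.

\begin{lemma}\label{node}
Near $p$ every section of $\EE$ lies in $(x,y)\,\theta$. There are sections $s_1,s_2$ of $\EE$ over $A$ with
$$
s_1=e_1\,x\,\theta,\qquad s_2=e_2\,y\,\theta \qquad (e_1,e_2\in B^{\times}).
$$
\end{lemma}

\begin{proof}
By the residue theorem, a section of $\EE$ over $t=0$ is a pair $(\alpha_1,\alpha_2)$ of regular differentials on $\cC_1$ and $\cC_2$. These are multiples of $dx=x\theta$ and $dy=-y\theta$, which gives the first claim. Since $C_1$ has positive genus, we can choose $\alpha_1$ non-zero at $p$. Let $s_1$ be a lift of $(\alpha_1,0)$. As $s_1$ vanishes on $\cC_2$, it has the form $e_1x\theta$. The restriction of $e_1$ to $\cC_1$ is $\alpha_1/dx$, so $e_1$ is a unit. We obtain $s_2$ in the same way.
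\end{proof}

We call such a pair $s_1,s_2$ \emph{adapted}.

We also recall the determinant of a complex, see \cite[Appendix A]{GKZ} or \cite{KM}. Suppose that
$$
0\to F_2\to F_1\to F_0\to T\to 0
$$
is exact on a smooth Deligne--Mumford stack, with the $F_j$ vector bundles and $T$ a torsion sheaf. Then the determinant of $F_1/F_2\to F_0$ is a section of $\det(F_0)\otimes\det(F_1)^{-1}\otimes\det(F_2)$, and its order along a prime divisor is the length of $T$ at the generic point. Indeed, over a discrete valuation ring $F_1/F_2$ is free, and the order of a determinant is the length of the cokernel.

Let $G\to\cM$ be the Grassmann bundle of $2$-dimensional subspaces of $\EE$, with tautological bundle $V$. We write $\pi$ also for the projection of $X=G\times_{\cM}\cC$ to $G$. Let $Z_0\subset X$ be the closure of the locus of triples $(C,V,p)$ with $C$ smooth and $p$ a base point of $V$.

\begin{proposition}\label{res}
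The line bundle $L^{12}\otimes\det(V)^{2-2g}$ on $G$ has a section $\Res$ with divisor
$$
\pi_*[Z_0]+\Delta_0+2\sum_{i>0}\Delta_i\, .
$$
\end{proposition}

\begin{proof}
Let $Z\subset X$ be the zero scheme of the evaluation map $V\to\omega$, and let $N\subset\cC$ be the locus of separating nodes, given locally by $x=y=0$.

Over $\cC-N$ the map $\EE\to\omega$ is surjective, and $Z$ is the Grassmann bundle of planes in its kernel. This part of $Z$ is reduced of codimension $2$ (empty if $g=2$), and its closure is $Z_0$.

By Lemma \ref{node} the rest of $Z$ is $G\times_{\cM}N$, which also has codimension $2$. At a point $(C,V,p)$ where $V$ is spanned by an adapted pair, the two equations of $Z$ are congruent to $e_1x$ and $e_2y$ modulo $\mathfrak m\cdot(x,y)$, with $\mathfrak m$ the maximal ideal. They generate $(x,y)$ by Nakayama's lemma, so $G\times_{\cM}N$ occurs with multiplicity $1$. Since $B/(x,y)=A/(t)$, we get the equality of cycles
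$$
\pi_*[Z]=\pi_*[Z_0]+\sum_{i>0}\Delta_i\, .
$$

As $Z$ has codimension $2$ in the smooth stack $X$, the Koszul complex
$$
0\to\det(V)\otimes\omega^2\to V\otimes\omega^3\to\omega^4\to\omega^4|_Z\to 0
$$
is exact. Its first three terms have no higher direct images, so
$$
0\to\det(V)\otimes\EE_2\to V\otimes\EE_3\to\EE_4\to\pi_*(\omega^4|_Z)\to 0
$$
is exact too. The last term is torsion, because $\dim Z<\dim G$. The determinant is therefore a section, with divisor $\pi_*[Z]$, of
$$
\det(\EE_4)\otimes\det(\EE_3)^{-2}\otimes\det(\EE_2)\otimes\det(V)^{3(g-1)-5(g-1)}\, .
$$
By (3) this bundle is $L^{12}(-\Delta)\otimes\det(V)^{2-2g}$, since $73-2\cdot 37+13=12$ and $6-2\cdot 3+1=1$. We define $\Res$ as the product of the determinant and the canonical section of $\cO(\Delta)$.
\end{proof}

\section{The Case of Genus Two}

For $g=2$ we have $G=\cM$ and $V=\EE$, and $Z_0$ is empty. Thus $\chi_{10}:=\Res$ is a section of $L^{10}$ with
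$$
{\rm div}(\chi_{10})=\Delta_0+2\,\Delta_1\, . \eqno(4)
$$

For the rest of this section the characteristic is not $2$. Let $s_1,s_2$ be a local basis of $\EE$. Write $s_j=r_j\eta$ with $\eta$ a local generator of $\omega$. The Wronskian
$$
w=(r_1\,dr_2-r_2\,dr_1)\,\eta^2=s_1^2\,d(s_2/s_1)\, ,
$$
with $d:\cO\to\omega$ the relative differential, is a section of $\EE_3$. A change of basis multiplies it by the determinant.

On a smooth curve $v^2=F(z)$ with the basis $s_1=dz/v$, $s_2=z\,dz/v$ we find $w=v\,s_1^3$. Hence on a smooth curve we have, for any basis,
$$
w^2=f(s_1,s_2),\qquad f(X_1,X_2)=\sum_{j=0}^6a_j\,X_1^{6-j}X_2^j\, , \eqno(5)
$$
where the zeros of the sextic $f$ are the six branch points.

\begin{proposition}\label{sextic}
The expression $f(s_1,s_2)\otimes(s_1\wedge s_2)^{-2}$ defines a rational section $\chi_{6,-2}$ of $\Sym^6(\EE)\otimes L^{-2}$. Its divisor on $\PP(\EE)$ is $\bD-\Delta_1$.
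\end{proposition}

\begin{proof}
On an irreducible curve in $\cM$ the function $s_2/s_1$ has degree $2$, so it is non-constant and separable. Therefore $\Sym^6(\EE)\to\EE_6$ is injective on every fibre over $\cM-\Delta_1$, and $w$ is non-zero on every such fibre. So over $\cM-\Delta_1$ we may view $\Sym^6(\EE)$ as a subbundle of $\EE_6$. It contains $w^2$, since it does so at the points of the dense open set $\cM_2$. Thus $\chi_{6,-2}$ is a regular, nowhere vanishing section over $\cM-\Delta_1$, independent of the basis. Its divisor on this part of $\PP(\EE)$ contains no fibre of $u$, and hence equals $\bD$.

At a point of $\Delta_1$ we take an adapted pair as our basis. Choose $e\in B^{\times}$ with $e^2=e_1/e_2$, and replace the coordinates $x,y$ by $ex,\,y/e$. We still have $xy=t$, and now $s_1=x\eta$ and $s_2=y\eta$ for one and the same generator $\eta$ of $\omega$. Then
$$
w=(x\,dy-y\,dx)\,\eta^2=-2\,t\,\frac{dx}{x}\,\eta^2\, .
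$$
So (5) says that $f(x,y)=t^2U$ for a unit $U$ of $B$, that is,
$$
a_0x^6+a_1t\,x^4+a_2t^2x^2+a_3t^3+a_4t^2y^2+a_5t\,y^4+a_6y^6=t^2\,U
$$
with $a_j\in A[1/t]$. An element of $B$ has a unique expansion in $1,x,y,x^2,y^2,\ldots$ with coefficients in $A$, and for a unit the coefficient of $1$ is a unit. Comparing coefficients gives
$$
a_j=t^{|j-3|-1}\,b_j\qquad\text{with } b_j\in A,\quad b_3\in A^{\times}. \eqno(6)
$$
Hence $\chi_{6,-2}$ has order exactly $-1$ along $\Delta_1$.
\end{proof}

The Torelli map identifies $\bM_2$ with the standard compactification $\tA_2$, and $\Delta_0$ with its boundary. Proposition \ref{sextic} and (4) now give the result for genus~$2$.

\begin{corollary}
The product $\chi_{6,8}=\chi_{10}\,\chi_{6,-2}$ has divisor $\bD+\Delta_0+\Delta_1$ on $\PP(\EE)$. In particular {\rm (1)} holds, and the form defined by $\bD$ is a Siegel cusp form of degree $2$ and weight $(6,8)$.
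\end{corollary}

Formula (6) also contains the orders of the individual coordinates. These can go up for special bases, so we state the result as follows.

\begin{corollary}
In an adapted basis the coordinates $a_0,\ldots,a_6$ of $\chi_{6,-2}$ have orders at least $(2,1,0,-1,0,1,2)$ along $\Delta_1$. Equality holds for a general adapted basis at a general point of $\Delta_1$.
\end{corollary}

\begin{proof}
Only the equality remains to be shown. The functions $z=s_2/(ts_1)$ and $v=dz/s_1$ are regular on $C_1-\{p\}$. Since $z=x^{-2}$ near $p$, they have poles of order $2$ and $3$ there. Dividing (5) by $t^2s_1^6$ and restricting to $C_1$ gives the Weierstrass equation
$$
v^2=\bar b_0+\bar b_1z+\bar b_2z^2+\bar b_3z^3
$$
of $C_1$, where the bar denotes the value at the closed point. Replacing $s_2$ by $s_2+cts_1$, with $c$ a constant, keeps the pair adapted and translates $z$ by $c$. For general $C_1$ and $c$ no coefficient of the translated cubic vanishes. (In characteristic $3$ we use that $\bar b_2$ is the Hasse invariant of $C_1$.) This replacement does not affect the corresponding equation of $C_2$. So we can treat $b_4,b_5,b_6$ independently, by replacing $s_1$ by $s_1+c'ts_2$.
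\end{proof}

\section{The Case of Genus Three}

Let $g=3$, in any characteristic. A plane in $\EE$ is now a hyperplane, so $G=\PP(\EE)$. The sequence $0\to V\to\EE\to\cO(1)\to 0$ gives
$$
L^{12}\otimes\det(V)^{-4}=\cO(4)\otimes L^8\, .
$$
Thus $\chi_{4,0,8}:=\Res$ is a section of $\Sym^4(\EE)\otimes L^8$ on $\bM_3$, that is, a Teichm\"uller modular form of weight $(4,0,8)$.

\begin{proposition}
The divisor of $\chi_{4,0,8}$ on $\PP(\EE)$ is $\bD+\Delta_0+2\,\Delta_1$. In particular {\rm (2)} holds, and $\chi_{4,0,8}$ is the form defined by $\bD$.
\end{proposition}

\begin{proof}
Over $\cM_3$ the locus $Z_0$ is the graph of the canonical map. This map is an embedding for the general curve, so $\pi_*[Z_0]=\bD$. Now apply Proposition \ref{res}.
\end{proof}

The passage to abelian varieties is essentially that of \cite[Section 4]{GK} and uses the following standard facts, see \cite{Al,Na,OS}. The Torelli map extends to a surjective morphism from $\bM_3$ to the second Voronoi compactification $\tA_3$, which is a smooth stack. This morphism is compatible with the Hodge bundles, and the preimage of the boundary is $\Delta_0$. Over a dense open set it is an \'etale double cover of stacks whose involution acts by $-1$ on $\EE$.

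\begin{corollary}
The form $\chi_{4,0,8}$ is the pullback of a Siegel cusp form of degree $3$ and weight $(4,0,8)$.
\end{corollary}

\begin{proof}
The involution acts on $\Sym^4(\EE)\otimes L^8$ by $(-1)^{4+24}=1$, so the form descends to a rational section on $\tA_3$. As the Torelli morphism is surjective, a pole would pull back to a pole. Hence the section is regular. It vanishes on the boundary because its pullback vanishes on $\Delta_0$.
\end{proof}

\section{Appendix on pluricanonical curves}

In \cite{GK} formula (2) is a special case of a statement for all $g$ and all powers $\omega^k$. We did not need that statement, but it too follows from the resultant. Put $\EE_1=\EE$ and assume that $r={\rm rank}(\EE_k)\geq 3$, which excludes only $(g,k)=(2,1)$. Let $\Gamma$ be the closure in $\PP(\EE_k)$ of the image cycle of the universal smooth curve. With $h$ the hyperplane class of $\PP(\EE_k)$, write
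$$
[\Gamma]=\beta_0\,h^{r-2}+\beta_1\,h^{r-3}+\cdots
$$
in the rational Chow ring, where $\beta_j$ has codimension $j$ on $\bM_g$. Let $\delta=[\Delta]$, and let $\epsilon=\sum_{i>0}\delta_i$ if $k=1$ and $\epsilon=0$ if $k\geq 2$.

\begin{proposition}[{\cite[Prop.\ 3.1]{GK}}]
The first two coefficients are $\beta_0=2k(g-1)$ and $\beta_1=k^2(12\lambda-\delta)-2k(g-1)\,c_1(\EE_k)-\epsilon$.
\end{proposition}

\begin{proof}
The coefficient $\beta_0$ is the degree of $\omega^k$. Repeat the proof of Proposition \ref{res} with $V\subset\EE_k$ and with $\omega^k$ in place of $\omega$. For $k\geq 2$ the sheaf $\omega^k$ has no base points, so $Z=Z_0$. The complex now involves $\EE_{2k}$, $\EE_{3k}$ and $\EE_{4k}$, and (3) gives for all $k\geq 1$
$$
\pi_*[Z_0]=k^2(12\lambda-\delta)-2k(g-1)\,c_1(V)-\epsilon\, .
$$
On the other hand, the zero scheme of $V\to\cO(1)$ in $G\times_{\cM}\PP(\EE_k)$ is smooth over $\PP(\EE_k)$ and has class $h^2-c_1(V)h+c_2(V)$. The pullback of $\Gamma$ to it pushes forward to $\pi_*[Z_0]$ on $G$. The classes $h^{r-1}$ and $h^r$ push forward to $1$ and $c_1(\EE_k)$, and the lower powers to $0$. Therefore
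$$
\pi_*[Z_0]=\beta_0\,\big(c_1(\EE_k)-c_1(V)\big)+\beta_1\, .
$$
Comparing the two expressions gives $\beta_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} V.\ Alexeev: Compactified Jacobians and Torelli map. Publ.\ RIMS {\bf 40} (2004), 1241--1265.

\bibitem{CFG1} F.\ Cl\'ery, C.\ Faber, G.\ van der Geer: Covariants of binary sextics and vector-valued Siegel modular forms of genus two. Math.\ Ann.\ {\bf 369} (2017), 1649--1669.

\bibitem{CFG2} F.\ Cl\'ery, C.\ Faber, G.\ van der Geer: Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of genus three. Selecta Math.\ {\bf 26} (2020); arXiv:1908.04248.

\bibitem{CG} F.\ Cl\'ery, G.\ van der Geer: Tautological modular forms of level two and degree two. arXiv:2605.13300.

\bibitem{Cu} F.\ Cukierman: Families of Weierstrass points. Duke Math.\ J.\ {\bf 58} (1989), 317--346.

\bibitem{GK} G.\ van der Geer, A.\ Kouvidakis: Effective divisors on projectivized Hodge bundles and modular forms. Math.\ Nachr.\ {\bf 297} (2024), 1142--1170. Numbering as in arXiv:2302.00329.

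\bibitem{GKZ} I.\ Gelfand, M.\ Kapranov, A.\ Zelevinsky: Discriminants, resultants, and multidimensional determinants. Birkh\"auser, 1994.

\bibitem{Gh} I.\ Gheorghita: Effective divisors in the projectivized Hodge bundle. arXiv:1812.05024.

\bibitem{GT} I.\ Gheorghita, N.\ Tarasca: $k$-canonical divisors through Brill--Noether special points. arXiv:2110.07624.

\bibitem{Ic} T.\ Ichikawa: Arithmetic geometry of algebraic curves and their moduli space. arXiv:1409.0951.

\bibitem{KM} F.\ Knudsen, D.\ Mumford: The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''. Math.\ Scand.\ {\bf 39} (1976), 19--55.

\bibitem{MV} M.\ Matone, R.\ Volpato: Vector-valued modular forms from the Mumford form, Schottky--Igusa form, product of Thetanullwerte and the amazing Klein formula. arXiv:1102.0006.

\bibitem{Mu} D.\ Mumford: Stability of projective varieties. Enseign.\ Math.\ {\bf 23} (1977), 39--110.

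\bibitem{Na} Y.\ Namikawa: A new compactification of the Siegel space and degeneration of abelian varieties I, II. Math.\ Ann.\ {\bf 221} (1976), 97--141, 201--241.

\bibitem{OS} F.\ Oort, J.\ Steenbrink: The local Torelli problem for algebraic curves. In: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem{Zh} S.\ Zhang: Heights and reductions of semi-stable varieties. Compositio Math.\ {\bf 104} (1996), 77--105.

\end{thebibliography}

\end{document}
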